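\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\op}{\operatorname{op}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[Joint oscillation bounds for iterated commutators]{A short proof of the joint oscillation bounds for iterated commutators}
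\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyt\"onen, Li and Oikari that places the $L^2$ norm of the commutator $[b_2,[b_1,T]]$ between two joint oscillation conditions on $b_1,b_2$, including the upper bound with Orlicz bumps. The lower bound follows, without Fourier analysis, from the fact that the kernel $(b_1(x)-b_1(y))(b_2(x)-b_2(y))$ has rank at most four. The upper bound follows from one stopping step and an absorption, without sparse families or maximal truncations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutators $[b,R_j]$ of a function $b$ with the Riesz transforms
\[
R_jf(x)=\operatorname{p.v.}\int K_j(x-y)f(y)\ud y,\qquad K_j(z)=\frac{z_j}{\abs{z}^{d+1}},\qquad j=1,\dots,d,
\]
are all bounded on $L^2(\R^d)$ exactly when $b\in\BMO$. With two functions $b_1,b_2$, a large oscillation of one may be offset by a small oscillation of the other. Hyt\"onen, Li and Oikari \cite{HLO} measured this by
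\begin{align*}
S_p(b_1,b_2)&=\sup_Q\big\langle\abs{b_1-\ave{b_1}_Q}^p\big\rangle_Q^{1/p}\big\langle\abs{b_2-\ave{b_2}_Q}^p\big\rangle_Q^{1/p},\\
T_p(b_1,b_2)&=\sup_Q\big\langle\abs{b_1-\ave{b_1}_Q}^p\abs{b_2-\ave{b_2}_Q}^p\big\rangle_Q^{1/p}.
\end{align*}
For every Calder\'on--Zygmund operator $T$ with a Dini kernel and every $\varepsilon>0$, they proved that
\begin{equation}\label{main}
\begin{split}
S_2(b_1,b_2)+T_2(b_1,b_2)&\lesssim\max_j\Norm{[b_2,[b_1,R_j]]}{L^2\to L^2},\\
\Norm{[b_2,[b_1,T]]}{L^2\to L^2}&\lesssim S_{2+\varepsilon}(b_1,b_2)+T_{2+\varepsilon}(b_1,b_2).
\end{split}
\end{equation}
They also showed that the power $t^{2+\varepsilon}$ may be replaced by Young functions whose complementary functions lie in the class $B_2$. The aim of this note is a simpler proof of all of this; see Theorems \ref{lower} and \ref{upper}.

The lower bound in \cite{HLO} is obtained by dividing out the Riesz kernels. This is done with a polynomial expansion in odd dimensions, and otherwise with a Fourier series in the manner of Janson \cite{Janson}. A related Wiener algebra argument is used for first order commutators by Isralowitz, Pott and Treil \cite{IPT}. We need no expansion of the kernel and no special test functions. Since $(b_1(x)-b_1(y))(b_2(x)-b_2(y))$ has rank at most four, its operator norm is comparable to its Hilbert--Schmidt norm. The latter is stable under freezing the Riesz kernel on a pair of distant cubes, and its square is additive over such pairs. Freezing a kernel and absorbing the error is familiar from Hyt\"onen's approximate weak factorisation \cite{H1}, and Wu \cite{Wu} absorbs errors to prove bilinear analogues of the lower bound. Whitney decompositions off the diagonal go back at least to Rochberg and Semmes \cite{RS}. What we add is the use of the rank.

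The upper bound in \cite{HLO} rests on a pointwise sparse domination of the commutator, modelled on \cite{L2,LOR}. It involves the maximal truncation of $T$, the grand maximal operator, a recursive construction and a passage from local to global estimates. Hyt\"onen \cite{H2} later derived the bound with power bumps from the convex body domination of \cite{NPTV}, and Laukkarinen and Lorist \cite{LL} showed that convex body domination follows from scalar sparse domination. All these routes pass through a sparse domination theorem. We keep only a single stopping step, Lemma \ref{stop}. This step is not new: it is the argument of Lerner and Ombrosi \cite{LO}, which descends from \cite{Lacey,L2}, run for several functions at once as in \cite{LOR,NPTV}. From it we go directly to the norm inequality by showing that a finite number $D\geq0$ satisfies $D\leq D/2$, as in Journ\'e's proof of the John--Nirenberg inequality \cite{Journe}. The Orlicz norms enter through H\"older's inequality in the same way as in \cite{L1,HLO}.

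The only results of harmonic analysis that we quote are the Lebesgue differentiation theorem and the weak $(1,1)$ bounds for $T$ and for the Hardy--Littlewood maximal operator.

\subsection{Basic notation}
Functions are complex valued, and $L^\infty_c$ consists of the bounded ones with compact support. Cubes are half-open with sides parallel to the axes. A cube $Q$ has centre $c_Q$ and side length $\ell(Q)$, and its dyadic subcubes are those obtained by repeated bisection, $Q$ included. We write $\ave{f}_Q=\abs{Q}^{-1}\int_Qf$ and $Mf(x)=\sup_{Q\ni x}\ave{\abs{f}}_Q$. The constants implicit in $\lesssim$ depend only on the dimension, the operator $T$ and the exponents or Young functions at hand.

\section{Necessary conditions}

The following assumption on $b_1,b_2$ is in force throughout the paper.

\begin{definition}
Let $b_1,b_2,b_1b_2\in L^2_{\loc}$, and let $T$ be a bounded linear operator on $L^2$. For $f\in L^\infty_c$ we set
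\begin{equation}\label{def}
C_bTf=[b_2,[b_1,T]]f=b_1b_2Tf+T(b_1b_2f)-b_1T(b_2f)-b_2T(b_1f)\in L^1_{\loc}.
\end{equation}
By $\|C_bT\|$ we mean the least $N\in[0,\infty]$ such that $\abs{\int g\,C_bTf}\leq N\Norm{f}{2}\Norm{g}{2}$ for all $f,g\in L^\infty_c$. When finite, this is the norm of the bounded extension of $C_bT$ to $L^2$.
\end{definition}

Given a cube $Q$, put $\beta_i=b_i-\ave{b_i}_Q$ and
\begin{equation}\label{uv}
(u_1,u_2,u_3,u_4)=(\beta_1\beta_2,\,1,\,-\beta_1,\,-\beta_2),\qquad
(v_1,v_2,v_3,v_4)=(1,\,\beta_1\beta_2,\,\beta_2,\,\beta_1).
\end{equation}
Constants commute with $T$, so that for every choice of $Q$ we have
\begin{equation}\label{expand}
\begin{split}
b(x,y)&:=(b_1(x)-b_1(y))(b_2(x)-b_2(y))=\sum_{k=1}^4u_k(x)v_k(y),\\
C_bTf&=\sum_{k=1}^4u_kT(v_kf).
\end{split}
\end{equation}

\begin{lemma}\label{far}
There is a constant $\Lambda=\Lambda(d)>0$ such that, whenever $P,P'$ are cubes of the same side length $\ell$ with $\abs{c_P-c_{P'}}\geq\Lambda\ell$, we have
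\[
\Norm{b}{L^2(P\times P')}\leq4\sqrt d\,\abs{c_P-c_{P'}}^d\max_j\|C_bR_j\|.
\]
\end{lemma}

\begin{proof}
Let $z=c_P-c_{P'}$, and choose $j$ so that $\kappa=K_j(z)$ satisfies $\abs{\kappa}\geq d^{-1/2}\abs{z}^{-d}$. For $(x,y)\in P\times P'$ we have $\abs{x-y-z}\leq\sqrt d\,\abs{z}/\Lambda$. Since $\abs{\nabla K_j(w)}\lesssim\abs{w}^{-d-1}$, a large enough $\Lambda$ ensures that the cubes are at a positive distance and that
\[
\abs{K_j(x-y)-\kappa}\leq\tfrac14\abs{\kappa}\qquad\text{on }P\times P'.
\]

For $F\in L^2(P\times P')$, let $\Norm{F}{\op}$ be the norm of the integral operator $L^2(P')\to L^2(P)$ with kernel $F$. Its Hilbert--Schmidt norm is $\Norm{F}{2}$, so $\Norm{F}{\op}\leq\Norm{F}{2}$. By \eqref{expand}, the operator with kernel $b$ has at most four non-zero singular values, so $\Norm{b}{2}\leq2\Norm{b}{\op}$. Finally, $K_j(x-y)b(x,y)$ is the kernel of $1_P(C_bR_j)1_{P'}$. Hence
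\[
\tfrac12\abs{\kappa}\Norm{b}{2}\leq\Norm{\kappa b}{\op}\leq\Norm{K_jb}{\op}+\Norm{(K_j-\kappa)b}{2}\leq\|C_bR_j\|+\tfrac14\abs{\kappa}\Norm{b}{2}.
\]
The last term is finite and can be absorbed on the left.
\end{proof}

\begin{lemma}\label{pyth}
For every cube $Q$, with $\beta_i=b_i-\ave{b_i}_Q$,
\[
\ave{\abs{\beta_1\beta_2}^2}_Q+\ave{\abs{\beta_1}^2}_Q\ave{\abs{\beta_2}^2}_Q\leq\frac{1}{2\abs{Q}^2}\iint_{Q\times Q}\abs{b(x,y)}^2\ud x\ud y.
\]
\end{lemma}

\begin{proof}
We have $b=F-G$, where
\[
F=(\beta_1\beta_2)(x)+(\beta_1\beta_2)(y),\qquad G=\beta_1(x)\beta_2(y)+\beta_2(x)\beta_1(y).
\]
The function $G$ has mean zero over $Q$ in each variable, so it is orthogonal to $F$ in $L^2(Q\times Q)$. Expanding $\abs{F}^2$ and $\abs{G}^2$, we find that the right side of the claim equals
\[
\ave{\abs{\beta_1\beta_2}^2}_Q+\abs{\ave{\beta_1\beta_2}_Q}^2+\ave{\abs{\beta_1}^2}_Q\ave{\abs{\beta_2}^2}_Q+\abs{\ave{\beta_1\overline{\beta_2}}_Q}^2.\qedhere
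\]
\end{proof}

\begin{theorem}\label{lower}
If $b_1,b_2,b_1b_2\in L^2_{\loc}$, then
\[
S_2(b_1,b_2)+T_2(b_1,b_2)\lesssim N:=\max_{1\leq j\leq d}\|C_bR_j\|.
\]
\end{theorem}

\begin{proof}
Fix a cube $Q$. Among the dyadic subcubes $P\times P'$ of $Q\times Q$, consider the maximal ones with $\abs{c_P-c_{P'}}\geq\Lambda\ell(P)$. They are disjoint and cover every point of $Q\times Q$ off the diagonal. None of them is $Q\times Q$ itself, so each has a parent that fails the condition. This gives $\abs{c_P-c_{P'}}\leq(2\Lambda+\sqrt d)\ell(P)$. By Lemma \ref{far},
\[
\iint_{Q\times Q}\abs{b}^2=\sum_{P\times P'}\iint_{P\times P'}\abs{b}^2\lesssim N^2\sum_{P\times P'}\abs{P}\abs{P'}=N^2\abs{Q}^2,
\]
and Lemma \ref{pyth} completes the proof.
\end{proof}

The additional hypothesis $b_1,b_2\in L^3_{\loc}$ of \cite{HLO} was not needed.

\section{Sufficient conditions}

From now on $T$ is an operator of the following kind.

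\begin{definition}
A Calder\'on--Zygmund operator with a Dini kernel is a bounded linear operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\ud y$ for all compactly supported $f\in L^2$ and a.e.\ $x\notin\supp f$. Here $\abs{K(x,y)}\leq c_K\abs{x-y}^{-d}$ and
\[
\abs{K(x,y)-K(z,y)}+\abs{K(y,x)-K(y,z)}\leq\omega\Big(\frac{\abs{x-z}}{\abs{z-y}}\Big)\frac1{\abs{z-y}^d}
\]
for $\abs{x-z}\leq\frac12\abs{z-y}$, where $\omega$ is increasing and $\int_0^1\omega(t)\ud t/t<\infty$.
\end{definition}

We use the classical weak type inequalities (see \cite[Chapter I]{Stein})
\begin{equation}\label{weak}
\abs{\{\abs{Th}>t\}}\lesssim\frac{\Norm{h}{1}}{t}\quad(h\in L^1\cap L^2),\qquad
\abs{\{Mh>t\}}\lesssim\frac{\Norm{h}{1}}{t}\quad(h\in L^1).
\end{equation}
Let $Q^*$ be the cube with centre $c_Q$ and side length $5\sqrt d\,\ell(Q)$. Note that $P\subset Q$ implies $P^*\subset Q^*$.

\begin{lemma}\label{stop}
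Let $Q$ be a cube, and let $h_1,\dots,h_4\in L^2$ vanish outside $Q^*$. There is a family $\mathcal P$ of disjoint subcubes of $Q$ with $\sum_{P\in\mathcal P}\abs{P}\leq\frac12\abs{Q}$ such that
\[
\Big|Th_k-\sum_{P\in\mathcal P}1_PT(1_{P^*}h_k)\Big|\lesssim\ave{\abs{h_k}}_{Q^*}\qquad\text{a.e.\ on }Q,\quad k=1,\dots,4.
\]
\end{lemma}

\begin{proof}
By \eqref{weak}, we can fix $\lambda\lesssim1$ so that, for every cube $P$ and every $h\in L^2$, the set
\[
E(P,h)=\big\{x\in P:\abs{T(1_{P^*}h)(x)}+M(1_{P^*}h)(x)>\lambda\ave{\abs{h}}_{P^*}\big\}
\]
has measure at most $2^{-d-4}\abs{P}$. Let $E=\bigcup_kE(Q,h_k)$, so that $\abs{E}\leq2^{-d-2}\abs{Q}$. Let $\mathcal P$ consist of the maximal dyadic subcubes $P$ of $Q$ with $\abs{P\cap E}>2^{-d-1}\abs{P}$. Their total measure is at most $2^{d+1}\abs{E}\leq\frac12\abs{Q}$. They cover almost all of $E$, so the asserted estimate holds a.e.\ outside their union.

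Fix $P\in\mathcal P$ and $h=h_k$. On $P$ we must bound
\[
w(x):=\int_{\R^d\setminus P^*}K(x,y)h(y)\ud y=Th(x)-T(1_{P^*}h)(x)\qquad\text{(a.e.)}.
\]
Since $P\neq Q$, maximality gives $\abs{P\cap E}\leq\frac12\abs{P}$. Thus there is a point $z\in P\setminus(E\cup E(P,h))$ at which the last identity holds, and
\[
\abs{w(z)}\leq\abs{Th(z)}+\lambda\ave{\abs{h}}_{P^*}\leq\abs{Th(z)}+\lambda Mh(z).
\]
For $x\in P$ and $y\notin P^*$ we have $\abs{x-z}\leq r:=\sqrt d\,\ell(P)$ and $\abs{z-y}\geq2r$. Splitting the integral into the annuli $2^mr\leq\abs{z-y}<2^{m+1}r$ gives
\[
\abs{w(x)-w(z)}\lesssim\sum_{m\geq1}\omega(2^{-m})Mh(z)\lesssim Mh(z).
\]
Therefore $\abs{w(x)}\lesssim\abs{Th(z)}+Mh(z)\leq\lambda\ave{\abs{h}}_{Q^*}$, because $z\notin E$.
\end{proof}

\subsection{Young functions and the conditions $S_{A,B}$, $T_C$}
A Young function is a continuous, convex, strictly increasing $A\colon[0,\infty)\to[0,\infty)$ with $A(0)=0$ and $A(t)/t\to\infty$ as $t\to\infty$. Its complementary function is $\bar A(t)=\sup_{s>0}(st-A(s))$. For $\Psi=A$ or $\Psi=\bar A$, set
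\[
\ave{\abs{h}}_{\Psi,Q}=\inf\big\{\lambda>0:\ave{\Psi(\abs{h}/\lambda)}_Q\leq1\big\},\qquad M_\Psi h(x)=\sup_{Q\ni x}\ave{\abs{h}}_{\Psi,Q}.
\]
The inequality $st\leq A(s)+\bar A(t)$ yields
\begin{equation}\label{holder}
\ave{\abs{\beta h}}_Q\leq2\ave{\abs{\beta}}_{A,Q}\ave{\abs{h}}_{\bar A,Q}.
\end{equation}
We write $\Psi\in B_2$ if $\int_1^\infty\Psi(t)t^{-3}\ud t<\infty$. The next fact is due to P\'erez \cite{Perez}; we recall its proof.

\begin{proposition}\label{perez}
If $A$ is a Young function and $\Psi=\bar A\in B_2$, then $M_\Psi$ is bounded on $L^2$. So is $M$, which corresponds to $\Psi(t)=t$.
\end{proposition}

\begin{proof}
Choose $t_0>0$ with $\Psi(t_0)\leq\frac12$. Wherever $M_\Psi h>\lambda$, we have $M(\Psi(\abs{h}/\lambda))>1$, and hence $M(\Psi(\abs{h}/\lambda)1_{\{\abs{h}>t_0\lambda\}})>\frac12$. By \eqref{weak} and Fubini's theorem,
\[
\Norm{M_\Psi h}{2}^2\lesssim\int_0^\infty\lambda\int_{\{\abs{h}>t_0\lambda\}}\Psi\Big(\frac{\abs{h}}{\lambda}\Big)\ud x\ud\lambda=\Norm{h}{2}^2\int_{t_0}^\infty\frac{\Psi(t)}{t^3}\ud t.\qedhere
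\]
\end{proof}

\begin{definition}
For Young functions $A,B,C$, and with $\beta_i=b_i-\ave{b_i}_Q$, let
\[
S_{A,B}(b_1,b_2)=\sup_Q\ave{\abs{\beta_1}}_{A,Q}\ave{\abs{\beta_2}}_{B,Q},\qquad T_C(b_1,b_2)=\sup_Q\ave{\abs{\beta_1\beta_2}}_{C,Q}.
\]
\end{definition}

\begin{theorem}\label{upper}
Let $T$ be a Calder\'on--Zygmund operator with a Dini kernel, and let $A,B,C$ be Young functions with $\bar A,\bar B,\bar C\in B_2$. If $b_1,b_2,b_1b_2\in L^2_{\loc}$, then
\[
\|C_bT\|\lesssim S_{A,B}(b_1,b_2)+T_C(b_1,b_2).
\]
\end{theorem}

\begin{proof}
Denote the right side by $\Gamma$ and suppose that it is finite. Let $f,g\in L^\infty_c$. We may assume that $b_1$ and $b_2$ are bounded on $\{f\neq0\}\cup\{g\neq0\}$. Indeed, if $f$ and $g$ are multiplied by $1_{\{\abs{b_1}+\abs{b_2}\leq n\}}$, then their products with $1,b_1,b_2,b_1b_2$ converge in $L^2$ as $n\to\infty$, so the pairing $\int g\,C_bTf$ converges by \eqref{def}.

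Put $\mathcal M=M+M_{\bar A}+M_{\bar B}+M_{\bar C}$ and $\Phi=\Gamma\,\mathcal Mf\,\mathcal Mg$. Proposition \ref{perez} gives $\int\Phi\lesssim\Gamma\Norm{f}{2}\Norm{g}{2}$. For any cube $Q$ and the associated functions \eqref{uv}, inequality \eqref{holder} shows that on $Q$
\[
\ave{\abs{\beta_1\beta_2g}}_Q\ave{\abs{f}}_Q\leq2T_C\,M_{\bar C}g\,Mf,\qquad
\ave{\abs{\beta_1g}}_Q\ave{\abs{\beta_2f}}_Q\leq4S_{A,B}\,M_{\bar A}g\,M_{\bar B}f.
\]
The same holds with $f$ and $g$ interchanged, and so
\begin{equation}\label{local}
\sum_{k=1}^4\ave{\abs{u_kg}}_Q\ave{\abs{v_kf}}_Q\leq8\inf_Q\Phi.
\end{equation}

Now define
\[
I(Q)=\int_Q\abs{g\,C_bT(1_{Q^*}f)}.
\]
The products of $f$ and $g$ with $1,b_1,b_2,b_1b_2$ are bounded. Hence \eqref{def}, the Cauchy--Schwarz inequality and the $L^2$ boundedness of $T$ show that $\sup_QI(Q)/\abs{Q}<\infty$.

Fix $Q$, take the functions \eqref{uv} associated with $Q^*$, and apply Lemma \ref{stop} to $h_k=1_{Q^*}v_kf$. By \eqref{expand} and the inclusions $P^*\subset Q^*$,
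\[
C_bT(1_{Q^*}f)-\sum_{P\in\mathcal P}1_PC_bT(1_{P^*}f)=\sum_{k=1}^4u_k\Big(Th_k-\sum_{P\in\mathcal P}1_PT(1_{P^*}h_k)\Big).
\]
We multiply by $g$ and integrate absolute values over $Q$. The lemma and \eqref{local} for $Q^*$ give
\[
I(Q)-\sum_{P\in\mathcal P}I(P)\lesssim\sum_{k=1}^4\ave{\abs{v_kf}}_{Q^*}\int_Q\abs{u_kg}\lesssim\abs{Q}\inf_Q\Phi\leq2\int_{Q\setminus\bigcup\mathcal P}\Phi.
\]
In other words, for a constant $c=c(d,T)$, the quantity $J(Q)=I(Q)-c\int_Q\Phi$ satisfies $J(Q)\leq\sum_{P\in\mathcal P}J(P)$. The number
\[
D=\sup_Q\frac{\max\{J(Q),0\}}{\abs{Q}}
\]
is finite, and for every cube $Q$ we have
\[
J(Q)\leq D\sum_{P\in\mathcal P}\abs{P}\leq\frac D2\abs{Q}.
\]
Thus $D\leq D/2$, that is, $D=0$. Taking a cube $Q$ that contains the supports of $f$ and $g$, we conclude that
\[
\Big|\int g\,C_bTf\Big|\leq I(Q)\leq c\int_Q\Phi\lesssim\Gamma\Norm{f}{2}\Norm{g}{2}.\qedhere
\]
\end{proof}

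For $A(t)=B(t)=C(t)=t^p$ with $p>2$, the complementary function is a multiple of $t^{p/(p-1)}$ and lies in $B_2$. This gives the second half of \eqref{main}.

\begin{corollary}
For every $p>2$ we have $\|C_bT\|\lesssim S_p(b_1,b_2)+T_p(b_1,b_2)$.
\end{corollary}

\begin{remark}
The local hypotheses of the upper bound in \cite{HLO}, namely $b_1\in L^A_{\loc}$, $b_2\in L^B_{\loc}$ and $b_1^2,b_2^2\in L^C_{\loc}$, imply ours, because $\bar A\in B_2$ forces $A(t)\gtrsim t^2$ for large $t$. The statement there also records the $L^2$ boundedness of four auxiliary sparse operators. We did not need it, but it follows from \eqref{local}: if the cubes of a family $\mathcal S$ contain disjoint sets $E_Q$ with $\abs{E_Q}\geq\gamma\abs{Q}$, then
\[
\sum_{Q\in\mathcal S}\abs{Q}\sum_{k=1}^4\ave{\abs{u_kg}}_Q\ave{\abs{v_kf}}_Q\leq\frac8\gamma\sum_{Q\in\mathcal S}\int_{E_Q}\Phi\lesssim\frac{\Gamma}{\gamma}\Norm{f}{2}\Norm{g}{2}.
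\]
\end{remark}

\section{A related example}

Theorem \ref{lower}, like its counterpart in \cite{HLO}, involves all the Riesz transforms, and the proof of Lemma \ref{far} chooses $j$ according to the direction from $P'$ to $P$. A single Riesz transform does not suffice for this estimate.

\begin{example}
Let $d\geq2$ and $0<r<\frac14$. Let $E$ and $F$ be the balls of radius $r$ centred at the origin and at the second coordinate vector, and take $b_1=1_E$ and $b_2=1_F$. Then
\[
C_bR_1=-1_ER_11_F-1_FR_11_E.
\]
Since $\abs{K_1(x-y)}\lesssim r$ for $x\in E$ and $y\in F$, the Hilbert--Schmidt bound gives $\|C_bR_1\|\lesssim r^{d+1}$. On the other hand, the cube $[-2,2)^d$ shows that $S_2(b_1,b_2)\gtrsim r^d$. Letting $r\to0$, we see that no estimate $S_2(b_1,b_2)\lesssim\|C_bR_1\|$ can hold.
\end{example}

\end{document}
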